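\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\newcommand\cO{\mathcal O}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cT{\mathcal T}
\newcommand\cV{\mathcal V}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\BN{\mathbf{BN}}
\newcommand\bM{\mathbf M}
\newcommand\hA{\widehat A}
\newcommand\hH{\widehat H}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Tor}{Tor}
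\DeclareMathOperator{\Db}{D^b}

\title{Mukai's program for curves on abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mukai's program realises moduli spaces of sheaves on a K3 surface as Brill--Noether loci of vector bundles on a curve in the surface. We carry it out for abelian surfaces of any Picard number. Let $C$ be a smooth curve of genus $g\geq 38$ on an abelian surface $A$, meeting every elliptic curve in degree at least $9$. We prove that every moduli space of semistable sheaves on $(A,\cO_A(C))$ with fixed Hilbert polynomial, smooth or singular, is isomorphic as a scheme to a Brill--Noether locus on this one curve. In particular, generalised Kummer varieties of all dimensions and O'Grady's singular sixfold are Albanese fibres of Brill--Noether loci. The proof rests on a sharp Clifford-type inequality for semistable bundles of all ranks on $C$.
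\end{abstract}
\maketitle

\section{Introduction}
Let $C$ be a smooth complex projective curve of genus $g$, and let $\BN_C(r,d,k)$ be the Brill--Noether locus of semistable bundles of rank $r$ and degree $d$ with at least $k$ independent sections. When $C$ lies on a K3 surface, Mukai \cite{Mu01} proposed to reconstruct the surface by showing that a suitable such locus consists exactly of the restrictions of a family of bundles on it. He did this for $g=11$ in \cite{Mu96}, and Arbarello--Bruno--Sernesi \cite{ABS} treated higher genera $g\equiv 3 \bmod 4$. Feyzbakhsh \cite{Fe20,Fe20b} settled the problem by wall-crossing for primitive curves of genus $g\geq 11$, $g\neq 12$, and in \cite{Fe22} she obtained higher-dimensional hyper-K\"ahler varieties in the same way. Cheng--Li--Wu \cite{CLW} covered non-primitive curves and reached every even dimension. These results concern smooth moduli spaces on K3 surfaces of Picard number one.

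Abelian surfaces are the other symplectic surfaces, and they give rise to the generalised Kummer varieties and to O'Grady's sixfold. For curves on them, the Brill--Noether theory of line bundles was developed in \cite{KLM,BL}, and Lazarsfeld--Mukai bundles are studied in \cite{LuR}. Lahoz--Rojas \cite{LR} compute the cohomology of a \emph{general} twist of any object by means of stability conditions. To our knowledge, Mukai's program has remained open in this setting. A difficulty is that the structure sheaf is no longer rigid, so a bundle on the curve may have many sections which disappear under a general twist.

\subsection*{Main results}
Let $A$ be a complex abelian surface, let $i\colon C\hookrightarrow A$ be a smooth irreducible curve of genus $g\geq2$, and let $H$ be the ample class of $C$. We write $\varepsilon$ for the Seshadri constant of the dual polarisation on the dual surface $\hA$. Our hypothesis will be $\varepsilon>8$. By Lemma \ref{lem:sesh}, it holds as soon as
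\begin{equation}\label{eq:hyp}
g\geq 38\quad\text{and}\quad C\cdot B\geq 9\ \text{ for every elliptic curve } B\subset A .
\end{equation}
Let $\bM_H(P)$ be the moduli space of $H$-Gieseker semistable sheaves on $A$ with Hilbert polynomial $P\neq0$.

\begin{theorem}\label{main1}
Assume $\varepsilon>8$. For every $P$ with $\bM_H(P)\neq\emptyset$, there are an autoequivalence $\Psi$ of $\Db(A)$ and integers $r,d,k$ such that
\[
\bM_H(P)\longrightarrow \BN_C(r,d,k),\qquad G\longmapsto \Psi(G)|_C
\]
is an isomorphism of schemes.
\end{theorem}

For instance, suppose that $A$ has Picard number one and $g\geq 38$. Then $\hA\times \mathrm{Hilb}^m(A)$ is a Brill--Noether locus on $C$ for every $m$, and so is the singular moduli space with Mukai vector $(2,0,-2)$. Their Albanese fibres are the generalised Kummer varieties and a singular model of O'Grady's sixfold \cite{OG,PR}. In dimension two we get the statement closest to Mukai's.

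\begin{theorem}\label{main2}
Assume $\varepsilon>8$. Let $r\in\{1,2,4\}$ be the least positive integer for which $v=r\,e^{H/2}$ is an integral class. Then restriction to $C$ is an isomorphism
\[
\bM_H(v)\cong \BN_C\Big(r,\;r(g-1),\;\frac{r(g-1)}4\Big),
\]
where $\bM_H(v)$ is the moduli space with Mukai vector $v$. Thus this Brill--Noether locus is an abelian surface, and $A$ is a (possibly twisted) Fourier--Mukai partner of it.
\end{theorem}

Behind both theorems is the exact maximum of $h^0(F)/\rk F$ over semistable bundles $F$ of a given slope. Put
\[
I=\{\mu\in(0,1)\mid \mu(1-\mu)>2/\varepsilon\}.
\]
If $\varepsilon>8$, this is an open interval containing $1/2$.

\begin{theorem}\label{main3}
Let $F$ be a semistable bundle on $C$ of rank $r$ and degree $d$ with $\mu=\frac{d}{r(2g-2)}\in I$. Then
\[
h^0(C,F)\leq \frac{d^2}{4r(g-1)} .
\]
Equality forces $F$ to be the restriction of a bundle on $A$ with Chern character $re^{\mu H}$, and it occurs for every rational $\mu\in I$.
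\end{theorem}

We do not claim that the numbers in \eqref{eq:hyp} are optimal, but some condition on elliptic curves is needed for Theorem \ref{main3}; see Remark \ref{rem:ell}.

We follow the strategy of Feyzbakhsh \cite{Fe20} and Feyzbakhsh--Li \cite{FL}: the position of the first wall confines a Harder--Narasimhan (HN) polygon of $i_*F$ to a triangle, and $h^0(F)$ is bounded in terms of the length of the polygon. As in \cite{LR}, we read the polygon off the Fourier--Mukai transform of $i_*F$. There are two new points. First, we bound the extra sections of each HN factor through the singularity of its transform at the origin. This bound involves the rank of the factor, which the polygon does not record, but a summation by parts shows that the ranks contribute with the right sign. Second, the transform gives an explicit inverse of the restriction map, and the Seshadri constant shows that this inverse works in families. This is why singular moduli spaces cause no trouble.

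\subsection*{Organization of this paper}
Section \ref{sec:stab} recalls stability conditions and Fourier--Mukai transforms. In Section \ref{sec:poly} we prove the bound on global sections, with an explicit remainder. In Section \ref{sec:surj} we show that a bundle which nearly attains the bound extends to $A$. Section \ref{sec:fam} treats families, and Section \ref{sec:proof} contains the proofs of the main theorems.

\subsection*{Notation and conventions}
We put $n=g-1$, so that $H^2=2n$. For $E\in\Db(A)$ the Mukai vector is $v(E)=\ch(E)$, with square $v(E)^2=c_1(E)^2-2\rk(E)\chi(E)$. The \emph{class} of $E$ is
\[
\bar v(E)=(r(E),c(E),s(E))=\Big(\rk E,\ \frac{H\cdot c_1(E)}{2n},\ \frac{\chi(E)}n\Big).
\]
Thus $e^{tH}$ has class $(1,t,t^2)$, and $c(E)\in\frac1{2n}\ZZ$. The slope of a torsion-free sheaf is $c/r$. We use the same conventions on $\hA$.

Let $\cB(r,d,k)$ be the closed substack $\{h^0\geq k\}$ of the stack of semistable bundles of rank $r$ and degree $d$ on $C$, with its determinantal structure. The scheme $\BN_C(r,d,k)$ is its good moduli space \cite{Al}, a closed subscheme of the usual moduli space of bundles.

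\section{Stability conditions on abelian surfaces}\label{sec:stab}

For a slope semistable torsion-free sheaf $E$ of class $(r,c,s)$, the Bogomolov inequality and the Hodge index theorem give
\begin{equation}\label{eq:bog}
0\leq v(E)^2\leq 2n(c^2-rs).
\end{equation}
The second inequality holds for every object of $\Db(A)$.

Let $\Coh^\beta(A)$ be the heart of complexes $E$ with cohomology in degrees $-1$ and $0$, such that $\cH^{-1}(E)$ is torsion-free with HN slopes $\leq\beta$ and $\cH^0(E)/\mathrm{torsion}$ has HN slopes $>\beta$. For $\tau=\beta+\sqrt{-1}\,\alpha$ with $\alpha>0$, this heart and the central charge
\[
Z_\tau=-(s-2\tau c+\tau^2r)
\]
form a Bridgeland stability condition $\sigma_\tau$ \cite{Br}. For $\beta=0$ it is given by the slope function
\[
\nu_\alpha=\frac{s-\alpha^2r}{c}
\]
on $\Coh^0(A)$. We need the following standard facts about walls.

\begin{proposition}[{\cite[\S14]{Br}, \cite{Ma}, \cite[\S6]{MS}}]\label{prop:walls}
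Let $\bar v=(r,c,s)$ be the class of a non-zero sheaf.
\begin{enumerate}
\item There is $\beta_0$ such that, for all $\beta<\beta_0$ and all $\alpha>0$, the $\sigma_\tau$-semistable objects of class $\bar v$ in $\Coh^\beta(A)$ are exactly the Gieseker semistable sheaves.
\item If $r>0$ and an object of class $\bar v$ in $\Coh^0(A)$ is $\nu_\alpha$-semistable for all $\alpha\gg0$, then it is a slope semistable torsion-free sheaf.
\item If $r=0<c$, a Gieseker semistable sheaf of class $\bar v$ is $\sigma_\tau$-semistable for $\alpha\gg0$. The walls are locally finite semicircles centred at $s/2c$, and a destabilising sequence is exact in $\Coh^\beta(A)$ at every point of its wall.
\end{enumerate}
\end{proposition}

\subsection*{Fourier--Mukai transforms}
On an abelian surface, $\sigma_\tau$ is determined up to shift by its central charge. This has the following consequence.

\begin{proposition}[{\cite[\S15]{Br}, \cite{HMS}; see also \cite{YY}}]\label{prop:equiv}
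Let $\Psi\colon\Db(A)\to\Db(A')$ be an equivalence, where $(A',H')$ is a polarised abelian surface. Suppose that $\Psi$ sends $e^{\tau H}$ to a multiple of $e^{\tau'H'}$, with $\tau,\tau'$ in the upper half plane. Then $\Psi$ sends $\sigma_\tau$ to $\sigma_{\tau'}$, up to rescaling the central charge and adding a constant to all phases.
\end{proposition}

Let $\Phi\colon\Db(A)\to\Db(\hA)$ be the equivalence given by the Poincar\'e bundle \cite{Mu81}. The derived fibre of $\Phi(E)$ at the origin $0\in\hA$ is $\mathrm R\Gamma(A,E)$. On Mukai vectors, $\Phi$ acts by $(r,\xi,\chi)\mapsto(\chi,-\widehat\xi,r)$, where $\xi\mapsto\widehat\xi$ is an isometry $\NS(A)\to\NS(\hA)$ preserving the ample cones. The class $\hH$ is the dual polarisation.

Thus $\Phi$ sends $e^{\tau H}$ to $n\tau^2e^{-\hH/(n\tau)}$. Moreover $\Phi[1]$ sends skyscraper sheaves to objects of phase one in $\Coh^0(\hA)$. Proposition \ref{prop:equiv} with $\beta=0$ therefore shows that
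\begin{equation}\label{eq:heart}
\Phi[1]\colon \Coh^0(A)\xrightarrow{\ \sim\ }\Coh^0(\hA),\qquad c(\Phi(E)[1])=c(E),\quad \rk(\Phi(E)[1])=-ns(E).
\end{equation}

Recall that $\varepsilon$ is the infimum of $\hH\cdot D/\mathrm{mult}_0D$ over curves $D\subset\hA$ through $0$. It satisfies $\varepsilon^2\leq 2n$.

\begin{lemma}\label{lem:sesh}
Condition \eqref{eq:hyp} implies $\varepsilon>8$.
\end{lemma}
\begin{proof}
By Bauer--Szemberg \cite[Theorem A.1]{BS}, we have $\varepsilon\geq\min\{\varepsilon_0,\sqrt{7n/4}\}$, where $\varepsilon_0$ is the least $\hH$-degree of an elliptic curve in $\hA$. The classes of elliptic curves are the primitive isotropic nef classes, so they correspond under $\xi\mapsto\widehat\xi$. Hence $\varepsilon_0\geq9$. Finally $7n/4>64$ for $n\geq37$.
\end{proof}

\section{The HN polygon and global sections}\label{sec:poly}

Throughout this section, $F$ is a semistable bundle on $C$ of rank $r$ and degree $d=2n\mu r$ with $\mu\in I$. We set
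\[
p=\mu(1-\mu),\qquad b=2\mu-1,\qquad \theta=n\Big(p-\frac2\varepsilon\Big)>0 .
\]
Then $b^2+4p=1$ and $\bar v(i_*F)=(0,r,br)$. For any object $E$, put
\[
\delta(E)=r(E)-\frac{s(E)-b\,c(E)}p .
\]
This function is additive, and $\delta(i_*F)=0$.

\subsection*{The first wall}
The argument for the next lemma is taken from \cite{Fe20,FL}.

\begin{lemma}\label{lem:wall}
Every subobject $E\subseteq i_*F$ in $\Coh^0(A)$ satisfies $\delta(E)\geq0$, and $c(E)>0$ if $E\neq0$.
\end{lemma}
\begin{proof}
It suffices to show that $i_*F$ is $\nu_\alpha$-semistable for $\alpha^2=p$. This point lies on the semicircle with endpoints $\mu-1$ and $\mu$. If the assertion fails, Proposition \ref{prop:walls}(iii) gives a wall with endpoints $\beta_1<\mu-1$ and $\beta_2>\mu$, defined by a sequence $E\hookrightarrow i_*F\twoheadrightarrow Q$. Here $E$ is a sheaf, and it has positive rank because objects of rank zero define no wall.

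Let $E'$ be $E$ modulo torsion and let $K=\cH^{-1}(Q)$. Since the sequence lies in $\Coh^\beta(A)$ for all $\beta\in(\beta_1,\beta_2)$, the slope of $E'$ is at least $\beta_2$ and that of $K$ is at most $\beta_1$. On the other hand, $K$ injects into $E'$ and the cokernel is a subquotient of $i_*F$. Hence $E'(-C)\subseteq K\subseteq E'$, and the two slopes differ by at most $1$. This is a contradiction.
\end{proof}

\subsection*{The filtration}
Write $\mathbb D=\mathrm R\mathcal Hom(-,\cO_{\hA})[1]$. It sends torsion-free sheaves with positive HN slopes into $\Coh^0(\hA)$.

\begin{lemma}\label{lem:filt}
There is a filtration $0=\widetilde E_0\subset\dots\subset\widetilde E_l=i_*F$ in $\Coh^0(A)$, with factors $E_j$ of class $(r_j,c_j,s_j)$, such that $c_j>0$, the numbers $y_j=s_j/c_j$ are strictly decreasing, and
\[
\Phi(E_j)[1]\cong\begin{cases}\mathbb D(G_j)&\text{if }s_j>0,\\ G_j&\text{if }s_j\leq0.\end{cases}
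\]
Here $G_j$ is a pure one-dimensional sheaf if $s_j=0$. Otherwise it is a slope semistable torsion-free sheaf of rank $n|s_j|$ and slope $1/(n|y_j|)$.
\end{lemma}
\begin{proof}
Let $T=\Phi(i_*F)[1]$. By \eqref{eq:heart} and Lemma \ref{lem:wall}, it has no non-zero subobject with $c=0$. In particular $\cH^{-1}(T)$ is locally free with negative HN slopes.

Let $T_+\subseteq T$ be the preimage of the maximal zero-dimensional subsheaf of $\cH^0(T)$. Then $\mathbb D(T_+)$ has cohomology in degrees $0$ and $1$. The first is a subsheaf of finite colength in $\cH^{-1}(T)^*$, and the second has finite length. If the second were non-zero, duality would give a non-zero map from a skyscraper sheaf to $T_+$, which is impossible. So $G=\mathbb D(T_+)$ is a torsion-free sheaf with positive HN slopes. The dual of its HN filtration is a filtration of $T_+$.

The quotient $T/T_+$ is a sheaf without zero-dimensional torsion. We filter it by its torsion subsheaf, followed by the HN filtration of its torsion-free part. Now transport the resulting filtration of $T$ to $A$ by \eqref{eq:heart}.
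\end{proof}

The HN polygon of $i_*F$ is the path with edges $z_j=(c_j,s_j)$.

\begin{lemma}\label{lem:triangle}
We have $\mu-1\leq y_j\leq\mu$ for all $j$. Moreover, in $\Coh^0(A)$ every subobject of $i_*F$ satisfies $s\leq\mu c$, and every quotient satisfies $s\geq(\mu-1)c$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:wall}, $\delta(E_1)\geq0\geq\delta(E_l)$. Suppose that $j=1$ and $s_1>0$, or that $j=l$ and $s_l<0$. Since $v(E_j)^2=v(G_j)^2\geq0$, we get
\[
c_j^2\geq r_js_j\geq s_j(s_j-bc_j)/p .
\]
This reads $(y_j-\mu)(y_j-\mu+1)\leq0$, and the first assertion follows.

Consequently the HN slopes of $\cH^{-1}(T)$ are at most $-1/(n\mu)$. For a subobject $T'\subseteq T$ we have $\cH^{-1}(T')\subseteq\cH^{-1}(T)$, so that
\[
-\rk T'\leq\rk\cH^{-1}(T')\leq -n\mu\, c(\cH^{-1}(T'))\leq n\mu\,c(T').
\]
Similarly, the HN slopes of $\cH^0(T)/\mathrm{torsion}$ are at least $1/(n(1-\mu))$, so a quotient $T''$ of $T$ satisfies $\rk T''\leq\rk\cH^0(T'')\leq n(1-\mu)c(T'')$. We conclude by \eqref{eq:heart}.
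\end{proof}

\subsection*{Sections of the factors}
\begin{lemma}\label{lem:local}
Let $G$ be a slope semistable torsion-free sheaf of rank $R$ on $\hA$, and let $N=\dim G\otimes\CC(0)$. Then
\[
N(N-R)\leq 2R\cdot\mathrm{length}(G^{**}/G)\leq v(G)^2 .
\]
\end{lemma}
\begin{proof}
The second inequality is $v(G^{**})^2\geq0$. For the first, let $Q$ be the stalk of $G^{**}/G$ at $0$. Then $N-R=\dim\Tor_1(G,\CC(0))=\dim\Tor_2(Q,\CC(0))$ is the dimension of the socle of $Q$.

View $Q$ as a quotient of $\CC[[x,y]]^R$. Under the torus acting on the punctual Quot scheme, it degenerates to $\bigoplus_{a=1}^R\CC[[x,y]]/I_a$ with monomial ideals $I_a$, and the dimension of the socle can only go up. If the $a$-th summand has socle of dimension $e_a$, its length is at least $e_a(e_a+1)/2$. As $\sum e_a\geq N-R$, convexity gives
\[
\mathrm{length}\,Q\geq\frac{(N-R)^2}{2R}+\frac{N-R}2=\frac{N(N-R)}{2R}.\qedhere
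\]
\end{proof}

\begin{lemma}\label{lem:factor}
If $s_j\neq0$, then
\[
h^0(E_j)\leq \frac{ns_j}2+\sqrt{\frac{n^2s_j^2}4+2n(c_j^2-r_js_j)} .
\]
If $s_j=0$, then $h^0(E_j)\leq 2nc_j/\varepsilon$.
\end{lemma}
\begin{proof}
We compute the cohomology of $E_j$ as the derived fibre of $\Phi(E_j)$ at $0$. Let $N=\dim G_j\otimes\CC(0)$ and $R=\rk G_j$. Since $G_j$ has projective dimension at most one, $E_j$ has cohomology only in degrees $0$ and $1$, of dimensions $N$ and $N-R$ in some order.

If $s_j\neq0$, then $h^0h^1\leq v(E_j)^2\leq2n(c_j^2-r_js_j)$ by Lemma \ref{lem:local}, and $h^0-h^1=ns_j$. This gives the first bound. If $s_j=0$, then near $0$ the sheaf $G_j$ is presented by an $N\times N$ matrix vanishing at $0$. Its Fitting support therefore has multiplicity at least $N$ at $0$, and its $\hH$-degree is $2nc_j$.
\end{proof}

\begin{theorem}\label{thm:bound}
There are real numbers $\lambda_1\geq\dots\geq\lambda_l$ such that
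\begin{equation}\label{eq:key}
n\mu^2r-h^0(F)\ \geq\ \theta\sum_{j=1}^lc_j(\mu-y_j)(y_j+1-\mu)+\sum_{j=1}^{l-1}(\lambda_j-\lambda_{j+1})\,\delta(\widetilde E_j).
\end{equation}
All terms on the right are non-negative. Moreover $\lambda_j$ has the sign of $y_j$, and $|\lambda_j|\geq2|y_j|$.
\end{theorem}
\begin{proof}
For $z=(c,s)$ with $c>0$ and $\mu-1\leq s/c\leq\mu$, define
\[
\Pi(z)=(\mu c-s)(s+(1-\mu)c)=pc^2+bcs-s^2\geq0,
\]
\[
\|z\|=\sqrt{\frac{n^2s^2}4+\frac{2n}p\Pi(z)}>0,\qquad L(z)=n\Big(pc+\frac{bs}2\Big),\qquad \lambda(z)=\frac{ns}{\|z\|}.
\]

\emph{Step 1.} On the two boundary rays $L/c$ equals $n\mu/2$ and $n(1-\mu)/2$, so $0<L(z)\leq nc/2$. Since $b^2=1-4p$, we have $L^2=n^2s^2/4+n^2p\,\Pi$. Also $np>2n/\varepsilon\geq\varepsilon$, whence $np-2/p\geq\theta$. It follows that $\|z\|\leq L(z)$ and
\begin{equation}\label{eq:norm}
L(z)-\|z\|=\frac{n(np-2/p)\,\Pi(z)}{L(z)+\|z\|}\geq\theta\,\frac{\Pi(z)}c .
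\end{equation}
A direct computation gives
\[
\frac{d}{dy}\lambda(1,y)=\frac{2n\,L(1,y)}{p\,\|(1,y)\|^3}>0 .
\]
So the numbers $\lambda_j=\lambda(z_j)$ decrease, and $|\lambda_j|\geq2|y_j|$ because $\|z_j\|\leq nc_j/2$.

\emph{Step 2.} We claim that
\begin{equation}\label{eq:each}
h^0(E_j)\leq\frac{ns_j}2+L(z_j)-\theta\,\frac{\Pi(z_j)}{c_j}-\lambda_j\delta(E_j).
\end{equation}
Suppose $s_j\neq0$. We have
\begin{equation}\label{eq:disc}
c_j^2-r_js_j=\Pi(z_j)/p-s_j\delta(E_j).
\end{equation}
So the square root in Lemma \ref{lem:factor} is $\sqrt{\|z_j\|^2-2ns_j\delta(E_j)}$. By concavity it is at most $\|z_j\|-\lambda_j\delta(E_j)$, and \eqref{eq:each} follows from \eqref{eq:norm}. If $s_j=0$, then $\lambda_j=0$ and $\Pi(z_j)/c_j=pc_j$. In this case \eqref{eq:each} follows from $2nc_j/\varepsilon=L(z_j)-\theta c_j$.

\emph{Step 3.} We have $h^0(F)\leq\sum_jh^0(E_j)$. The function $ns/2+L$ is linear, and its value at $\sum z_j=(r,br)$ is $nr(b/2+p+b^2/2)=n\mu^2r$. Since $\delta(i_*F)=0$, summation by parts gives
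\[
\sum_j\lambda_j\delta(E_j)=\sum_{j<l}(\lambda_j-\lambda_{j+1})\delta(\widetilde E_j).
\]
Summing \eqref{eq:each} now proves \eqref{eq:key}. The terms are non-negative by Lemmas \ref{lem:wall} and \ref{lem:triangle}.
\end{proof}

\section{Surjectivity of the restriction map}\label{sec:surj}

In this section and the next, we fix a compact interval $J\subset I$ and consider integers $r>0$, $d$ and $k$ with
\begin{equation}\label{eq:eta}
\mu=\frac d{2nr}\in J,\qquad 0\leq\eta\leq\eta_0,\quad\text{where }\ \eta=n\mu^2r-k .
\end{equation}
The number $\eta_0\in(0,1)$ will be decreased finitely many times. It depends only on $n$, $\varepsilon$ and $J$, and so do the constants implicit in the notation $O(\cdot)$. In particular they do not depend on $r$. We use repeatedly that an element of $\frac1{2n}\ZZ$ which is $O(\eta)$ must vanish.

\begin{theorem}\label{thm:ext}
Assume \eqref{eq:eta}, and let $F$ be a semistable bundle on $C$ of rank $r$ and degree $d$ with $h^0(F)\geq k$. Then $h^0(F)=k$, and $F\cong E|_C$ for a vector bundle $E$ on $A$ with $\chi(E)=k$.
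\end{theorem}
\begin{proof}
By Theorem \ref{thm:bound} we have $h^0(F)\leq k+\eta$. So $h^0(F)=k$, and the left side of \eqref{eq:key} is $\eta$.

\emph{Step 1: the class of $E$.} Let $\rho_j$ be the distance from $y_j$ to $\{\mu-1,\mu\}$. Since $(\mu-y_j)(y_j+1-\mu)\geq\rho_j/2$ and $c_j\geq1/2n$, inequality \eqref{eq:key} gives
\begin{equation}\label{eq:close}
\sum_jc_j\rho_j=O(\eta)\qquad\text{and}\qquad\rho_j=O(\eta).
\end{equation}
So each $y_j$ is either positive and close to $\mu$, or negative and close to $\mu-1$. Let $E=\widetilde E_m$ be the subobject formed by the factors with $y_j>0$, and let $Q=i_*F/E$. Then
\begin{equation}\label{eq:EQ}
s(E)=\mu\,c(E)+O(\eta),\qquad s(Q)=(\mu-1)\,c(Q)+O(\eta).
\end{equation}
Together with $c(E)+c(Q)=r$ and $s(E)+s(Q)=br$, this gives $c(E)=\mu r+O(\eta)$. Hence $c(E)=\mu r$, and then $\chi(E)=k$. In particular $0<m<l$. As $\lambda_m-\lambda_{m+1}\geq1$, inequality \eqref{eq:key} also gives $0\leq\delta(E)\leq\eta$. Since $\mu^2-b\mu=p$, we obtain $r(E)=r+O(\eta)$, so $r(E)=r$.

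The object $E$ is a sheaf, and with $K=\cH^{-1}(Q)$ we have an exact sequence of sheaves
\[
0\to K\to E\to i_*F\to\cH^0(Q)\to0 .
\]

\emph{Step 2: $E$ is locally free.} Let $R_a$ and $\mu_a>0$ be the ranks and slopes of the HN factors of $E/\mathrm{torsion}$. Let $Z$ be the quotient of $E$ formed by the factors with $\mu_a<\mu$. The kernel of $E\to Z$ is a subobject of $i_*F$. So Lemma \ref{lem:triangle} and \eqref{eq:EQ} give $s(Z)\geq\mu\,c(Z)-O(\eta)$. By \eqref{eq:bog}, on the other hand, $s(Z)\leq\sum_{\mu_a<\mu}R_a\mu_a^2$. Hence
\[
\sum_{\mu_a<\mu}R_a\mu_a(\mu-\mu_a)=O(\eta).
\]
As $R_a\mu_a\geq1/2n$, all these slopes are at least $\mu/2$. Therefore $\sum_{\mu_a<\mu}R_a(\mu-\mu_a)=O(\eta)$. Since $c(E)=\mu r$, we conclude that
\[
c(E_{\mathrm{tors}})+\sum_aR_a|\mu_a-\mu|=O(\eta).
\]
So $E_{\mathrm{tors}}$ is zero-dimensional. It injects into the pure sheaf $i_*F$, hence it vanishes. Applying \eqref{eq:bog} to the HN factors of $E^{**}$, we get
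\[
s(E^{**})\leq\sum_aR_a\mu_a^2=\mu^2r+\sum_aR_a(\mu_a-\mu)^2=s(E)+O(\eta).
\]
Thus $E=E^{**}$.

\emph{Step 3: $E|_C\cong F$.} Now let $R_a$ and $-\kappa_a\leq0$ be the ranks and slopes of the HN factors of $K$. As $\Phi(Q)[1]$ is a torsion-free sheaf, $Q$ has no non-zero subobject with $c=0$. So all $\kappa_a$ are positive. Let $Z\subseteq K$ be formed by the factors with $\kappa_a<1-\mu$. Then $Z[1]$ is a subobject of $Q$, and $Q/Z[1]$ is a quotient of $i_*F$. Lemma \ref{lem:triangle} and \eqref{eq:EQ} give $s(Z)\geq(1-\mu)|c(Z)|-O(\eta)$. Exactly as in Step 2, we deduce
\[
\sum_{\kappa_a<1-\mu}R_a(1-\mu-\kappa_a)=O(\eta).
\]
Since $K$ has rank $r$, it follows that $c(K)\leq(\mu-1)r+O(\eta)$, and so $c(E/K)\geq r-O(\eta)$. This number is the rank of the image of $E|_C\to F$. The map is therefore generically an isomorphism. Both bundles have degree $d$, so it is an isomorphism.
\end{proof}

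\section{The inverse of the restriction map in families}\label{sec:fam}

Let $\cV(r,d,k)$ be the stack of vector bundles $E$ on $A$ with
\[
\rk E=r,\qquad H\cdot c_1(E)=d,\qquad\chi(E)=k,
\]
such that $E|_C$ is semistable. Such bundles are slope semistable, because a destabilising saturated subsheaf would destabilise $E|_C$. The main result of this section is the following.

\begin{theorem}\label{thm:iso}
Assume \eqref{eq:eta}. Then restriction to $C$ is an isomorphism of stacks $\cV(r,d,k)\cong\cB(r,d,k)$.
\end{theorem}

Let $E\in\cV(r,d,k)$ and $F=E|_C$. Since $0<\mu<1$, semistability gives $H^2(E)=H^0(E(-C))=0$. Hence $k\leq h^0(E)\leq h^0(F)\leq k$. This forces $H^1(E)=0$, and then $H^1(E(-C))=0$. The same holds for all twists of $E$ by $\mathrm{Pic}^0(A)$. So
\[
U=\Phi(E)\qquad\text{and}\qquad U'=\Phi(E(-C))[2]
\]
are vector bundles on $\hA$, and the restriction sequence shows that
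\begin{equation}\label{eq:UU}
\cH^0(\Phi(i_*F))=U,\qquad\cH^1(\Phi(i_*F))=U'.
\end{equation}
In particular $E=\Phi^{-1}\cH^0(\Phi(i_*F))$. We need two lemmas to use this formula in families.

Let $\pi$ be the blow-up of $\hA$ at $0$, with exceptional curve $\Gamma$. For rational $0<t<\varepsilon$, the class $H_t=\pi^*\hH-t\Gamma$ is ample. By the $H_t$-slope of a sheaf we mean $H_t\cdot c_1/\rk$.

\begin{lemma}\label{lem:blow}
Let $V$ be a slope semistable bundle of rank $R$ on $\hA$. Then the HN slopes of $\pi^*V$ with respect to $H_t$ differ from $\hH\cdot c_1(V)/R$ by at most $t\sqrt{v(V)^2/R}$.
\end{lemma}
\begin{proof}
Let $V_a$ be the HN factors, of ranks $R_a$. Put
\[
\xi_a=\frac{c_1(V_a)}{R_a}-\frac{\pi^*c_1(V)}R,\qquad u_a=\xi_a\cdot\pi^*\hH,\qquad w_a=\xi_a\cdot H_t .
\]
The Bogomolov inequality for the $V_a$ gives $\sum R_a\xi_a^2\geq-v(V)^2/R$. By the Hodge index theorem and $t^2\leq2n$,
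\[
\xi_a^2\leq\frac{u_a^2}{2n}-\frac{(u_a-w_a)^2}{t^2}\leq\frac{2u_aw_a-w_a^2}{t^2}.
\]
Since $V$ is semistable, the partial sums of $\sum R_au_a=0$ are non-positive. The $w_a$ decrease, so $\sum R_au_aw_a\leq0$. Altogether $\sum R_aw_a^2\leq t^2v(V)^2/R$.
\end{proof}

\begin{lemma}\label{lem:vanish}
A homomorphism $U\to U'$ which vanishes at the origin is zero.
\end{lemma}
\begin{proof}
By \eqref{eq:UU}, the sheaves $G_j$ of Lemma \ref{lem:filt} are the HN factors of $U^*$ and of $U'$, and the factors with $s_j>0$ make up the subobject $E\subset i_*F$. By \eqref{eq:bog} and \eqref{eq:disc},
\[
\sum_j\frac{v(G_j)^2}{\rk G_j}\leq\frac2p\sum_j\frac{\Pi(z_j)}{|s_j|}-4\delta(E).
\]
The right side is at most $O(\eta)$, by \eqref{eq:close} and $\delta(E)\geq0$. So each $v(G_j)^2/\rk G_j$ is $O(\eta)$. In particular each $G_j$ is locally free, by Lemma \ref{lem:local}.

Thus $U$ is an iterated extension of the bundles $G_j^*$ with $y_j>0$, and $U'$ of the bundles $G_j$ with $y_j<0$. In both cases $\hH\cdot c_1/\rk$ equals $-2/y_j$. Fix a rational $t<\varepsilon$ which exceeds the maximum of $2/p$ on $J$. By Lemma \ref{lem:blow} and \eqref{eq:close}, the HN slopes of $\pi^*U$ and of $\pi^*U'(-\Gamma)$ with respect to $H_t$ are
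\[
-\frac2\mu+O(\sqrt\eta)\qquad\text{and}\qquad\frac2{1-\mu}-t+O(\sqrt\eta)
\]
respectively. As $\frac2\mu+\frac2{1-\mu}=\frac2p<t$, the former exceed the latter when $\eta_0$ is small. So there is no non-zero map $\pi^*U\to\pi^*U'(-\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Let $S$ be a scheme of finite type over $\CC$, and let $\Phi_S$ be the relative Fourier--Mukai equivalence.

Let $\cE$ be a family in $\cV(r,d,k)$ over $S$. By cohomology and base change, $\Phi_S(\cE)$ and $\Phi_S(\cE(-C))[2]$ are vector bundles on $\hA\times S$. They are the two cohomology sheaves of $\Phi_S(i_*\cE|_C)$. Restricting to $\{0\}\times S$, we see that the derived direct image of $\cE|_C$ on $S$ has locally free cohomology, of rank $k$ in degree zero. So $\cE|_C$ is a family in $\cB(r,d,k)$.

Conversely, let $\cF$ be a family in $\cB(r,d,k)$ over $S$. Then $\cT=\Phi_S(i_*\cF)$ is locally a complex of vector bundles in degrees $0$ and $1$, and its formation commutes with base change. We claim that its cohomology sheaves are locally free.

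It suffices to check this for $S$ local Artinian, and we use induction on the length. For a reduced point the claim follows from Theorem \ref{thm:ext} and \eqref{eq:UU}. In general, let $S'\subset S$ be defined by an ideal $\mathfrak a$ of length one, and let $U,U'$ be the bundles attached to the closed point. Locally on $\hA$, the complex $\cT$ is represented by a minimal complex $\partial\colon\cO^{k}\to\cO^{k'}$ with $k'=\rk U'$. By induction, $\partial$ vanishes modulo $\mathfrak a$. The maps $\partial$ therefore glue to a homomorphism
\[
U\to U'\otimes_\CC\mathfrak a ,
\]
which is induced by the connecting map for $0\to\mathfrak a\to\cO_S\to\cO_{S'}\to0$. Its value at the origin is the differential of the minimal complex computing the cohomology of $\cF$. The entries of that differential are the equations of $\cB(r,d,k)$, so they vanish. Lemma \ref{lem:vanish} gives $\partial=0$, which proves the claim.

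It follows that $\cH^0(\cT)$ commutes with base change. Put $\cE=\Phi_S^{-1}\cH^0(\cT)$. By Theorem \ref{thm:ext} and \eqref{eq:UU}, its derived restriction to each closed fibre is a bundle in $\cV(r,d,k)$. So $\cE$ is a vector bundle on $A\times S$. The map $\cH^0(\cT)\to\cT$ induces $\cE|_C\to\cF$, which is an isomorphism on each fibre and hence an isomorphism. By the first part of the proof, this construction applied to a restricted family returns the original family. The two functors are thus quasi-inverse.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We recall some facts from \cite{Mu78}. For each rational $\mu$ there are simple semihomogeneous bundles on $A$ with Chern character proportional to $e^{\mu H}$. Such a bundle pulls back under an isogeny to a direct sum of copies of one line bundle, so its restriction to $C$ is semistable.

\begin{proof}[Proof of Theorem \ref{main3}]
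Since $n\mu^2r=d^2/(4nr)$, the inequality follows from Theorem \ref{thm:bound}. If equality holds, Theorem \ref{thm:ext} applies with $\eta=0$. It gives $F=E|_C$ with $E$ slope semistable of class $r(1,\mu,\mu^2)$. Both inequalities in \eqref{eq:bog} are then equalities, so $c_1(E)$ is proportional to $H$ and $\ch(E)=re^{\mu H}$. Conversely, if $E$ is simple semihomogeneous with $\ch(E)=re^{\mu H}$, then $h^0(E|_C)\geq h^0(E)\geq\chi(E)=n\mu^2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Here $\mu=1/2$ and $\eta=0$. As above, every $E\in\cV(r,nr,nr/4)$ has Mukai vector $v$. Applying \eqref{eq:bog} to its slope stable factors shows that their Mukai vectors are proportional to $v$. Since $v$ is primitive, $E$ is slope stable.

Conversely, as $v$ is primitive and isotropic, $\bM_H(v)$ is an abelian surface parametrising simple semihomogeneous bundles \cite{Mu78,Yo}. These bundles lie in $\cV(r,nr,nr/4)$. Theorem \ref{thm:iso} now gives the isomorphism. The twisted universal bundle induces the derived equivalence with $A$ \cite{Ca}.
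\end{proof}

For Theorem \ref{main1}, we have to move an arbitrary class into the range \eqref{eq:eta}. Let $\Gamma_0(n)\subset\mathrm{SL}_2(\ZZ)$ be the group of matrices whose lower left entry is divisible by $n$. It acts by M\"obius transformations. The following consequence of Orlov's theorem is well known.

\begin{lemma}\label{lem:auto}
For each $\gamma\in\Gamma_0(n)$ there is an autoequivalence $\Psi_\gamma$ of $\Db(A)$ which sends $e^{\tau H}$ to a multiple of $e^{\gamma(\tau)H}$ for all $\tau\in\CC\cup\{\infty\}$. Here $e^{\infty H}$ stands for the class of a point.
\end{lemma}
\begin{proof}
Write $\gamma(\tau)=(a_1\tau+a_2)/(na_3\tau+a_4)$. Let $\varphi\colon A\to\hA$ be the isogeny defined by $H$. Its kernel is killed by $n$, so $\varphi'=n\varphi^{-1}$ is a symmetric isogeny $\hA\to A$. The matrix
\[
\begin{pmatrix}a_4&a_3\varphi'\\ a_2\varphi&a_1\end{pmatrix}
\]
is then an isometric automorphism of $A\times\hA$ in the sense of \cite{Or}. It sends the graph of $t\varphi$ to the graph of the quasi-homomorphism $\gamma(t)\varphi$.

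Let $A\times\hA$ act on $\Db(A)$ by translations and twists, with signs chosen so that the graph of $t\varphi$ stabilises $\cO_A(tC)$ for $t\in\ZZ$. By \cite{Or}, some autoequivalence $\Psi_\gamma$ normalises this action and induces the above automorphism. If $\gamma(t)\neq\infty$, the cohomology sheaves of $\Psi_\gamma(\cO_A(tC))$ are invariant under the graph of $\gamma(t)\varphi$. By \cite{Mu78} they are semihomogeneous, with Chern character proportional to $e^{\gamma(t)H}$. So the assertion holds for infinitely many $\tau$, and hence for all.
\end{proof}

Since $\Psi_\gamma$ acts as an isometry and preserves the span of the $e^{\tau H}$, it induces a linear automorphism on classes $(r,c,s)$ which preserves $c^2-rs$.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\bar w$ be the class determined by $P$. The points $\gamma(\infty)$ with $\gamma\in\Gamma_0(n)$ include all reduced fractions with denominator divisible by $n$, so they are dense in $\mathbb R$. Choose $\gamma$ with $\mu_0=\gamma(\infty)\in I$, and a compact interval $J\subset I$ containing $\mu_0$ in its interior. For $m\gg0$ consider the autoequivalence
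\[
\Psi(-)=\Psi_\gamma(-\otimes\cO_A(mC)).
\]

\emph{Step 1: the numerical conditions.} As $m\to\infty$, the line spanned by $\bar w\,e^{mH}$ tends to that of the point class. So the slope $\mu$ of $\Psi(\bar w)$ tends to $\mu_0$. Write $\pm\Psi(\bar w)=\bar v=(r,c,s)$ with $r>0$, and put $d=2nc$ and $k=ns$. Then $\eta=n(c^2-rs)/r$. The number $c^2-rs$ is that of $\bar w$, so it is non-negative and independent of $m$. If $P$ is constant, it is zero. Otherwise $r\to\infty$. In either case \eqref{eq:eta} holds for large $m$, and we may also assume $\eta<nrp$.

\emph{Step 2: the semistable objects.} Let $\beta_0$ be given by Proposition \ref{prop:walls}(i) for $\bar w$, and put
\[
\Omega=\gamma\big(\{\tau\mid \mathrm{Im}\,\tau>0,\ \mathrm{Re}\,\tau<\beta_0+m\}\big).
\]
For large $m$ this is the complement, in the upper half plane, of a half disc which shrinks to $\mu_0$. So we may assume that $\Omega$ contains the vertical rays $\beta=0$ and $\beta=1$, and all points with $\alpha\geq1$. By Proposition \ref{prop:equiv}, for $\tau\in\Omega$ the $\sigma_\tau$-semistable objects of class $\pm\bar v$ are exactly the shifts of the objects $\Psi(G)$, where $G$ is Gieseker semistable with Hilbert polynomial $P$. All the $\Psi(G)$ have the same phase. After composing $\Psi$ with a shift, they lie in $\Coh^0(A)$ and have class $\bar v$.

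\emph{Step 3: comparison with $\cV(r,d,k)$.} Let $E=\Psi(G)$. It is $\nu_\alpha$-semistable for all $\alpha>0$, so it is a slope semistable sheaf by Proposition \ref{prop:walls}(ii). It is locally free, since $\chi(E^{**})\leq k+\eta<k+1$ by \eqref{eq:bog}. Because $\Omega$ contains the ray $\beta=1$, the object $E(-C)[1]\in\Coh^0(A)$ is also $\nu_\alpha$-semistable for all $\alpha>0$. For $\alpha^2=p-\eta/(nr)$, all three terms of the exact sequence
\[
0\to E\to i_*(E|_C)\to E(-C)[1]\to0
\]
in $\Coh^0(A)$ have $\nu_\alpha=b$. So $i_*(E|_C)$ is $\nu_\alpha$-semistable. A subbundle $F'\subseteq E|_C$ gives a subobject with $\nu_\alpha(i_*F')=\chi(F')/(n\rk F')$. Hence $E|_C$ is semistable, and $E\in\cV(r,d,k)$.

Conversely, let $E\in\cV(r,d,k)$. It is slope semistable of slope $\mu$, so $E[1]$ has phase one in $\Coh^\mu(A)$. It is therefore $\sigma_\tau$-semistable at $\tau=\mu+\sqrt{-1}\in\Omega$. By Step 2, $E$ is a shift of some $\Psi(G)$. Both are sheaves, so $E\cong\Psi(G)$.

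An equivalence which sends every member of a flat family of sheaves to a sheaf sends the family to a flat family. Thus $\Psi$ identifies the stack of Gieseker semistable sheaves with Hilbert polynomial $P$ with $\cV(r,d,k)$. By Theorem \ref{thm:iso}, restriction identifies the latter with $\cB(r,d,k)$. Passing to good moduli spaces completes the proof.
\end{proof}

\begin{remark}\label{rem:ell}
Suppose that $B\subset A$ is an elliptic curve with $e=C\cdot B\leq3$. Then $C\to A/B$ has degree $e$. The pull-back of a semistable bundle of rank $r$ and slope $n/e$ on $A/B$ is semistable, has $\mu=1/2$, and has at least $nr/e>nr/4$ sections. So the inequality of Theorem \ref{main3} fails at $\mu=1/2$ for such a curve, however large its genus.
\end{remark}

\end{document}
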